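\documentclass[aps,pra,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Trapping of $h/2e$ flux quanta by electron-positron pair creation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been suggested, from an assumed boundary condition and a numerical estimate, that pair creation quantizes magnetic flux in units close to $h/2e$. We derive such a quantization for the massive Dirac field on a ring coupled to one electromagnetic mode. The unit is exactly $h/2e$, and all deviations are bounded explicitly. For a large inductance, pairs created by a weak field chirped through the pair threshold trap an integer multiple of $h/2e$, at any ring size. On a ring much smaller than the Compton wavelength with one or two channels, every neutral configuration of electrons and positrons can trap only such multiples, in any static potential. With many channels, a constant field produces a staircase of steps $h/2e$ above the sharp critical value $(\pi/\ln2)\,m^2c^3/e\hbar$ and fails to do so below it. The periodicity of the electric-field wavefunction follows as a consequence.
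\end{abstract}

\maketitle

A static electric field $E$ turns the vacuum into electron-positron pairs with a probability governed by $\exp(-\pi E_S/E)$, where $E_S=m^2c^3/e\hbar\simeq1.3\times10^{18}$~V/m~\cite{Schwinger}. When the field runs around a closed loop, the momenta are discrete and each one undergoes its own Landau-Zener transition~\cite{Zener,Cohen}. Pair yields in such compact spaces are studied in Refs.~\cite{Brown,Draper,Qiu}.

A loop can also trap magnetic flux. In a superconductor the energy is minimal at multiples of $\Phi_0=h/2e$~\cite{Byers}. Normal rings carry persistent currents too~\cite{BIL}. These depend on the parity of the particle number~\cite{Loss} and may sustain a flux of their own~\cite{Wohlleben}. Recently Komargodski and Popov found that metallic cylinders and disks trap either $0$ or $h/2e$, modulo $h/e$~\cite{KP}. Lancer extended this to finite temperature and traced the two values to periodicity and time reversal~\cite{Lancer}. Both works concern equilibrium, and the symmetry argument by itself does not exclude other minima. For Dirac fermions, the flux dependence of the vacuum energy~\cite{Hosotani,Sticlet} and the current-carrying states of the massless theory~\cite{Manton,Witten,Crepin} are known.

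Tasgin proposed that the two phenomena are connected~\cite{Tasgin}. He assumed that pair creation at a field $E_{\rm crt}$ imposes $\psi(0)=\psi(E_{\rm crt})$ on the wavefunction of one electromagnetic mode. With a photon energy $\hbar\omega=2mc^2$, a length $\ell=h/2mc$ and $E_{\rm crt}=0.1E_S$, he estimated a flux quantum of $2.3\times10^{-15}$~Wb, to be compared with $\Phi_0=2.07\times10^{-15}$~Wb. He left open whether the agreement is accidental. In closed form his expression is
\begin{equation}
\frac{2\pi\hbar\omega}{\epsilon_0c\,\ell E_{\rm crt}}=16\alpha\,\frac{E_S}{E_{\rm crt}}\,\Phi_0 ,
\label{tasgin}
\end{equation}
where $\alpha$ is the fine-structure constant. The agreement therefore says only that $160\alpha\simeq1.17$.

In this paper we show that pair creation nevertheless does quantize the flux. We assume no boundary condition in $E$ and fit no field strength. Result 1 excludes all trapped fluxes other than multiples of $\Phi_0$ on a small ring, for every excited state and every static potential. Results 2 and 3 give an exact multiple $N\Phi_0$ at any ring size, with $N$ selected by the drive. Result 4 determines the critical field. Result 5 gives the correct form of the boundary condition. We have not found these statements in the earlier literature.

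{\bf \small Flux quantization by pair creation}.---
Consider a thin ring of circumference $\ell$ and self-inductance $L$, with $g$ transverse channels of mass $m$. The spin states of one transverse level give $g=2$. The lowest Landau level of a guiding field along the ring gives a large $g$. As in Ref.~\cite{Tasgin}, one electromagnetic mode is kept. Ours consists of the uniform field $E$ along the ring and its conjugate variable, the enclosed flux $\Phi$. The mode is classical until Result 5.

We measure energy in units of $hc/\ell$ and time in units of $\ell/2\pi c$, and put
\begin{equation}
\phi=\frac{e\Phi}{h}=\frac{\Phi}{2\Phi_0},\qquad
\mu=\frac{mc\ell}{h},\qquad
\lambda=\frac{h\ell}{2e^2cL}.
\end{equation}
The magnetic energy is $\lambda\phi^2$, and Faraday's law reads $\dot\phi=\mu^2E/E_S$. Each channel has the Hamiltonian
\begin{equation}
H_D=\sigma_z(\phi+i\partial_\theta)+V(\theta)+
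\begin{pmatrix}0&M(\theta)\\ M^*(\theta)&0\end{pmatrix},
\label{dirac}
\end{equation}
with $0\le\theta\le2\pi$. The potential $V$ is bounded and has zero mean, and the mass profile obeys $|M|\le\mu$. The \emph{clean} ring has $V=0$ and $M=\mu$. Spinors are antiperiodic, so the momenta $k$ run over $\Z+\frac12$. Periodic spinors would only shift $\Phi$ by $\Phi_0$.

Let the levels $\En_i(\phi)$ of all channels have occupations $f_i\in\{0,1\}$ that differ from the Dirac sea in finitely many places. The total energy $U$ then satisfies
\begin{equation}
U'(\phi)=2\lambda\phi+\lim_{\Lambda\to\infty}\sum_i\left(f_i-\tfrac12\right)\En_i'(\phi)\,e^{-|\En_i|/\Lambda},
\label{force}
\end{equation}
where the cutoff is gauge invariant. A \emph{trapped flux} is a zero of $U'$ at fixed occupations. This condition is Amp\`ere's law for a flux sustained by the current of the ring itself. A flux that relaxes slowly after the drive, so that the occupations are preserved adiabatically, comes to rest at such a zero.

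\medskip
\noindent{\bf Result 1} (arbitrary pairs). \emph{Let $g=1$ or $2$. For all $V$ and $M$, and for every neutral occupation, each trapped flux obeys}
\begin{equation}
\dist\!\left(\frac{\Phi}{\Phi_0},\Z\right)\le\frac{\lambda}{g}\frac{|\Phi|}{\Phi_0}+4.5\,\mu^{2/3}.
\label{r1}
\end{equation}

The bound does not depend on the number of pairs, on their energies, or on the strength of $V$.

\emph{Proof.} Put $\delta=\dist(\phi,\frac12\Z)\le\frac14$. If $\delta\le(11\mu^2)^{1/3}$, Eq.~(\ref{r1}) already holds. We may thus assume the opposite, which implies $\mu\le\delta/2\le\frac18$.

The transformation $\exp(i\sigma_z\int^\theta V)$ removes $V$ and changes only the phase of $M$, so we set $V=0$. For $M=0$ the levels of a channel are $\pm(\phi-k)$, and they are at least $2\delta\ge4\mu$ apart. The mass term has norm at most $\mu$. Hence exactly one level lies within $\mu$ of each massless level, and there are no others.

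Let $(u,w)$ be an eigenspinor of energy $\En$. Write $\langle\cdot\rangle$ for the average over $\theta$ and $\|\cdot\|$ for the root-mean-square norm. Normalize $\rho=|u|^2+|w|^2$ by $\langle\rho\rangle=1$. The equations
\begin{equation}
iu'=(\En-\phi)u-Mw,\quad iw'=-(\En+\phi)w+M^*u
\end{equation}
show that $J=|u|^2-|w|^2$ is constant and that $|\rho'|\le2\mu\rho$. Therefore $\rho\le e^{2\pi\mu}\le e^{\pi/4}$. By the Hellmann-Feynman theorem, $d\En/d\phi=J$.

Suppose $J\ge0$. Then $u$ has no zeros, and $r=w/u$ is periodic with $|r|\le1$. It satisfies
\begin{equation}
(i\partial_\theta+2\En)r=M^*+Mr^2,\qquad iu'/u=\En-\phi-Mr .
\label{riccati}
\end{equation}
Averaging the second equation gives $\En=\phi-k+\langle Mr\rangle$ for some $k\in\Z+\frac12$. So $\En$ is the level near $\phi-k$. In the same way, $J\le0$ gives a level near $k-\phi$.

For every integer $j$ we now have $|2\En-j|\ge|\phi-k-j/2|\ge\delta$. We invert $i\partial_\theta+2\En$ in Fourier space and use $\|Mr^2\|\le\mu\|r\|$. This gives
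\begin{equation}
\|r\|\le S_k+\frac{\mu}{\delta}\|r\|,\qquad
S_k^2=\sum_j\frac{|\langle M^*e^{-ij\theta}\rangle|^2}{(\phi-k-j/2)^2},
\end{equation}
so $\|r\|\le2S_k$. Summing over $k$ first and then using Parseval's identity,
\begin{equation}
\sum_kS_k^2\le\frac{\pi^2\mu^2}{\sin^2\pi\delta}\le\frac{\pi^2\mu^2}{8\delta^2}.
\end{equation}
Moreover $1-J=2\langle|w|^2\rangle\le2e^{\pi/4}\|r\|^2$. The levels with $J<0$ obey the same estimates with $u$ and $w$ exchanged. For each channel we obtain
\begin{equation}
\sum_i\left(1-|\En_i'|\right)\le2\pi^2e^{\pi/4}\frac{\mu^2}{\delta^2}\le44\,\frac{\mu^2}{\delta^2}.
\label{slopes}
\end{equation}

The Pauli principle gives $|f_i-\frac12|=\frac12$. Replacing every slope in Eq.~(\ref{force}) by $\pm1$ therefore changes $U'$ by at most $22g\mu^2/\delta^2$. Replacing the energies in the cutoff by their massless values changes it by $O(\Lambda^{-1/2})$. This follows from the Cauchy-Schwarz inequality, because the level shifts are bounded by the square-summable sequence $2\mu S_k$.

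What remains is the massless sum. Take as reference the neutral state in which $\phi-k$ is filled for $k>0$ and $k-\phi$ is filled for $k<0$. Each of its $2g$ branches contributes
\begin{equation}
\lim_{\Lambda\to\infty}\tfrac12\sum_k\operatorname{sgn}(k)\,e^{-|\phi-k|/\Lambda}=\phi ,
\label{anomaly}
\end{equation}
which is the usual anomaly~\cite{Manton}. Let $Q_\pm$ be the excess particle numbers on the branches of slope $\pm1$. They add $Q_+-Q_-$, which equals $2Q_+$ by neutrality. Thus $U'=0$ implies
\begin{equation}
\left|\phi+\frac{Q_+}{g}\right|\le\frac{\lambda}{g}|\phi|+\frac{11\mu^2}{\delta^2}.
\end{equation}
For $g\le2$ the left side is at least $\delta$. The last term is less than $(11\mu^2)^{1/3}$. Since $2\cdot11^{1/3}<4.5$, Eq.~(\ref{r1}) follows. $\square$

\medskip
From here on the ring is clean, and $g$ and $\mu>0$ are arbitrary. Each momentum of each channel is a two-level system $(\phi-k)\sigma_z+\mu\sigma_x$ with energies $\pm\omega_k$, where $\omega_k=\sqrt{(\phi-k)^2+\mu^2}$. Its upper state is an electron-positron pair. Let $\nu_k$ be the fraction of channels that hold a pair at $k$, and let $v(y)=y/\sqrt{y^2+\mu^2}$. Equations~(\ref{force}) and (\ref{anomaly}) give
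\begin{align}
\frac{U'}{2g}&=\frac{\lambda}{g}\phi+\frac12W'(\phi)+\sum_k\nu_k\,v(\phi-k),\label{clean}\\
W'(\phi)&=2\phi-\sum_{k>0}\left[v(k+\phi)-v(k-\phi)\right].\label{W}
\end{align}
Here $W$ is the vacuum energy per channel. By Eq.~(\ref{force}) it is even and has period one.

We call a nonempty set $B=\{k_1,k_1+1,\dots,k_2\}$ a \emph{block}, and the integer $N=k_1+k_2$ its \emph{index}. The block is \emph{full} if $\nu_k=1_B(k)$, where $1_B$ is the indicator function of $B$.

\medskip
\noindent{\bf Result 2} (the exact quantum). \emph{Let $B$ be a block of index $N$, let $\frac12<p\le1$, and put $\xi=\sum_k|\nu_k-p1_B(k)|$. If the right side of}
\begin{equation}
\left|\frac{\Phi}{\Phi_0}-N\right|\le\frac{\sqrt{1+4\mu^2}}{2p-1}\left(2\xi+\frac{\lambda|N|}{g}\right)
\label{r2}
\end{equation}
\emph{is less than one, a trapped flux exists and every trapped flux obeys this inequality. In particular, at $\lambda=0$ a full block traps the unique flux}
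\begin{equation}
\Phi=N\times\frac{h}{2e}
\label{exact}
\end{equation}
\emph{for every mass, ring size and number of channels.}

\emph{Proof.} The function $v$ is odd, increasing, and concave on the positive axis. For $0\le y\le\frac12$ and $a\ge1$, concavity gives
\begin{equation}
v(a+y)-v(a-y)\le2y\,[v(a+y)-v(a+y-1)].
\label{concave}
\end{equation}
The right side telescopes when $a$ increases in unit steps. Shifting the summation index in Eq.~(\ref{W}) gives
\[
W'(\tfrac12+y)=2y-v(y)-\sum_{a=1}^\infty[v(a+y)-v(a-y)].
\]
We apply Eq.~(\ref{concave}) to this sum, and also to the terms $k\ge\frac32$ of Eq.~(\ref{W}). For $0\le y\le\frac12$ the outcome is
\begin{align}
W'(\tfrac12+y)+v(y)&\ge2y\,v(y),\label{I}\\
W'(y)+v(y+\tfrac12)+v(y-\tfrac12)&\ge2y\,v(y+\tfrac12).\label{II}
\end{align}
Together with periodicity, these two inequalities imply
\begin{equation}
W'(\phi)\ge-v(\phi-k)\quad\text{for every }k\le\phi .
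\label{III}
\end{equation}
Indeed, they give it for the largest such $k$, and $v$ is increasing.

Now let $y=\phi-N/2$ and $F(y)=\frac12W'(\phi)+p\sum_{k\in B}v(\phi-k)$. The function $F$ is odd, so take $y>0$. Two levels placed symmetrically about $N/2$ contribute $v(y+a)+v(y-a)>0$. For a lower bound we may therefore keep only the central level or levels.

If $N$ is odd, the central level is $k=N/2$. Equation~(\ref{III}) then gives $F\ge(p-\frac12)v(y)$.

If $N$ is even, the central levels are $(N\pm1)/2$, and we may also lower $p$ to $\frac12$. For $y\le\frac12$, Eq.~(\ref{II}) gives $F\ge y\,v(y+\frac12)$. For $y>\frac12$, Eq.~(\ref{III}) gives $F\ge\frac12v(y+\frac12)$.

In all cases
\begin{equation}
F(y)\ge(2p-1)\,v(\tfrac12)\min(y,\tfrac12),\qquad y>0 .
\label{restoring}
\end{equation}
By Eq.~(\ref{clean}), $\operatorname{sgn}(y)\,U'/2g\ge|F(y)|-\xi-\lambda|N|/2g$. Since $v(\frac12)=(1+4\mu^2)^{-1/2}$, the derivative $U'$ has the sign of $y$ outside the interval (\ref{r2}). It therefore vanishes somewhere in that interval and nowhere else. $\square$

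\medskip
It remains to show that pair creation produces blocks. We start with photons at the pair threshold, the frequency considered in Ref.~\cite{Tasgin}. The ring is initially in its vacuum at an arbitrary bias $\phi=x$. We apply
\begin{equation}
\phi(t)=x+A\cos\Theta(t),\qquad\dot\Theta=\Omega(t)=\Omega_0+\gamma A^2t .
\end{equation}
The frequency rises from $\Omega_0\in(0,2\mu)$, below the threshold, to $\Omega_1=2\sqrt{\mu^2+q^2}$. We assume that $x\pm q\notin\Z+\frac12$ and that $B=\{k:|k-x|<q\}$ has $n\ge1$ elements. Inversion of two-level systems by a chirp is a standard technique; see Ref.~\cite{Robin} for a rigorous treatment. We give a direct proof because all levels of the Dirac sea must be controlled at once.

\medskip
\noindent{\bf Result 3} (photons at threshold). \emph{In the limit $A\to0$, the chirp leaves the full block $B$ with probability at least}
\begin{equation}
1-gn\exp\!\left(-2\pi\mu^2/\gamma\Omega_1^2\right).
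\label{r3}
\end{equation}
\emph{Its index is $N=[x+q]+[x-q]$, where $[\cdot]$ is the nearest integer.}

A slow chirp thus converts the continuous parameters $x$ and $q$ into the flux (\ref{exact}), at any ring size.

\emph{Proof.} Fix $k$ and evaluate $\omega=\omega_k$, $v=v(x-k)$ and $s=\mu/\omega$ at the bias. In the eigenbasis at $x$, the Hamiltonian is $\omega\sigma_z+A\cos\Theta\,(v\sigma_z-s\sigma_x)$. After its diagonal part is removed, the two amplitudes obey
\begin{equation}
\dot c_1=i\zeta c_2,\quad\dot c_2=i\zeta^*c_1,\quad\zeta=As\cos\Theta\,e^{i(2\omega t+\beta)},
\label{amp}
\end{equation}
with $\dot\beta=2Av\cos\Theta$. Integrating by parts, we may take $\beta=2Av\sin\Theta/\Omega+O(A^3)$. Here and below the constants may depend on $\gamma$, $\Omega_0$ and $\Omega_1$, but not on $k$. With $\zeta_0=\frac12As\,e^{i(2\omega t-\Theta)}$,
\begin{equation}
\frac{\zeta-\zeta_0}{s}=\frac A2e^{i(2\omega t+\Theta)}+\frac{iA^2v}{\Omega}e^{2i\omega t}\sin2\Theta+O(A^3).
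\end{equation}
The phase of the first term has a monotone derivative larger than $\Omega_0$. The phases in the second term have second derivatives $\pm2\gamma A^2$. The pulse lasts $O(A^{-2})$. Van der Corput's lemma therefore gives
\begin{equation}
\textstyle\int_I(\zeta-\zeta_0)\,dt=O(As)
\label{vdc}
\end{equation}
uniformly over all time intervals $I$.

Consider first a stretch on which $|2\omega-\Omega|\ge D>0$. There $\int_I\zeta_0\,dt=O(As/D)$. Hence $Z=\sup_I|\int_I\zeta\,dt|$ is $O(As)$ at fixed $D$. If $c_1=0$ at the start of the stretch, an integration by parts in Eq.~(\ref{amp}) gives $|c_1|\le Z(1+\int|\zeta||c_1|\,dt)$. Gronwall's inequality and $\int|\zeta|\,dt=O(1/A)$ then give $c_1=O(As)$.

For all $k\notin B$ the whole pulse is such a stretch, with a common $D$. Since $\sum_k\mu^2/\omega_k^2$ converges, the probability of any pair outside $B$ is $O(A^2)$.

For $k\in B$, only the window $|2\omega-\Omega|\le D$ can change the occupation as $A\to0$. It lasts $2D/\gamma A^2$. We integrate Duhamel's formula by parts and use Eq.~(\ref{vdc}). The propagators generated by $\zeta$ and $\zeta_0$ across the window then differ by at most
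\[
O(A)\left[1+\textstyle\int(|\zeta|+|\zeta_0|)\,dt\right]=O(A+D).
\]
The coupling $\zeta_0$ defines a Landau-Zener problem with matrix element $As/2$ and sweep rate $\gamma A^2$. In the time variable $At$, the window becomes infinitely long as $A\to0$. Letting $A\to0$ and then $D\to0$, the pair probability tends to $1-e^{-\pi s^2/2\gamma}$~\cite{Zener}. On $B$ we have $s>2\mu/\Omega_1$, and a union bound gives Eq.~(\ref{r3}). $\square$

\medskip
We turn to the Schwinger process. The ring starts in its vacuum at $\phi=0$, and an electric pulse raises the flux to $\phi=x>\frac12$. Let $d=\dist(x,\Z+\frac12)>0$ and $n=[x]$. The levels that pass through their avoided crossing form the block $B=\{\frac12,\dots,n-\frac12\}$, whose index is $n$.

\medskip
\noindent{\bf Result 4} (the critical field).

(a) \emph{A pulse of any shape whose field stays above $E$ leaves the full block $B$ with probability at least}
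\begin{equation}
1-17gn\max\left(E_S/E,\;\mu^2/d^2\right).
\end{equation}

(b) \emph{For a constant field $E$, put $p=e^{-\pi E_S/E}$ and}
\begin{equation}
E_c=\frac{\pi}{\ln2}\,E_S\simeq4.53\,E_S .
\label{Ec}
\end{equation}
\emph{Let $\mu\to0$ and $g\to\infty$ at fixed $E/E_S$, $x$ and $\lambda$. If $E>E_c$, all trapped fluxes converge in probability to $n\Phi_0$. If $E<E_c$ and $n$ is odd, $U$ has local minima that converge in probability to the unquantized values}
\begin{equation}
\Phi=\big(n\pm(1-2p)\big)\,\Phi_0 .
\label{split}
\end{equation}

\emph{Proof.} Put $y=\phi-k$ and $\eta=\mu^2E/E_S$. The Bloch vector of level $k$ precesses at the rate $2\omega_k$ about $\bm n=(\mu,0,y)/\omega_k$. Let $\vartheta$ be its angle with $-\bm n$. Initially $\vartheta=0$, and the final pair probability is $p_k=\sin^2(\vartheta/2)$. We use one geometric fact repeatedly: the angle between a precessing vector and its axis changes by no more than the arc length that the axis travels.

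(a) Let $k\in B$ and $y_0=\min(\sqrt\eta,d)$. For $y\le-y_0$, the direction $-\bm n$ moves monotonically and stays within $\mu/y_0$ of $\bm e_z$. At $y=-y_0$ the Bloch vector is therefore within $2\mu/y_0$ of $\bm e_z$.

The passage to $y=y_0$ takes a time of at most $2y_0/\eta$. During it, the angle with $\bm e_z$ changes at a rate of at most $2\mu$. For $y\ge y_0$, the direction $+\bm n$ moves monotonically and stays within $\mu/y_0$ of $\bm e_z$. Adding the three stages,
\[
\pi-\vartheta\le4\mu/y_0+4\mu y_0/\eta\le8\mu/y_0 ,
\]
so $1-p_k\le16\mu^2/y_0^2$.

For $k\notin B$, the axis travels at most $\mu/\min|y|$, so $p_k\le\mu^2/(4\min y^2)$. These bounds sum to at most $\frac14\mu^2(d^{-2}+2\pi^2/3)\le\mu^2/d^2$. A union bound over levels and channels proves (a).

(b) Now $\dot y=\eta$. In the frame that turns with $\bm n$, the precession axis is tilted from $\bm n$ by $\tau=\arctan(\eta\mu/2\omega_k^3)$. Take a stretch on which $|y|$ is monotone and at least $y_1$, with end values $\tau_1$ and $\tau_2$. On it, $\vartheta$ changes by at most
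\begin{equation}
\tau_1+\tau_2+|\tau_1-\tau_2|\le\eta\mu/y_1^3 .
\label{tail}
\end{equation}
For $k\notin B$ this bounds the whole evolution. For $k\in B$ it bounds the two tails by which the pulse differs from an infinite sweep. The pair probability of the infinite sweep is $e^{-\pi\mu^2/\eta}=p$~\cite{Zener}. Since $|dp_k/d\vartheta|\le\frac12$ and $\sum_k|k|^{-3}<17$,
\begin{align}
\sum_k|p_k-p1_B(k)|&\le\frac{\eta\mu}{2}\sum_k\left(|k|^{-3}+|x-k|^{-3}\right)\nonumber\\
&\le\frac{\eta\mu}{2}\left(34+d^{-3}\right)\le\frac{3\eta\mu}{d^3}.
\end{align}

The occupations are independent. Couple each of them to a Bernoulli variable of mean $p1_B(k)$, so that the two differ with probability $|p_k-p1_B(k)|$. The average of $g$ such variables has standard deviation at most $1/(2\sqrt g)$. The mean of $\xi=\sum_k|\nu_k-p1_B(k)|$ thus obeys
\begin{equation}
\overline{\xi}\le3\,\frac{E}{E_S}\left(\frac{\mu}{d}\right)^3+\frac{n}{2\sqrt g}\longrightarrow0 .
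\label{xi}
\end{equation}
The condition $E>E_c$ is the same as $p>\frac12$. In that case Eq.~(\ref{r2}) proves the claim.

For $p<\frac12$ and odd $n$, Eqs.~(\ref{clean}), (\ref{W}) and (\ref{xi}) give
\[
U'/2g\longrightarrow\phi-\tfrac n2-\tfrac12+p
\]
in probability, uniformly on compact subsets of $\frac n2<\phi<\frac n2+1$. The limit changes sign from negative to positive at $\phi=\frac n2+\frac12-p$, which lies in this interval. This is one of the minima (\ref{split}). Reflection about $n/2$ gives the other. $\square$

\medskip
Finally we quantize the mode, giving it a capacitance $C$. This is the zero-mode reduction familiar from the Schwinger model on a circle~\cite{Manton}. In the basis of instantaneous pair configurations,
\begin{equation}
H=\kappa P^2+U,\quad P=-i\partial_\phi+\mathcal A,\quad
\mathcal A=\sum\frac{\mu\,\sigma_y}{2\omega_k^2},
\end{equation}
where $\kappa=e^2\ell/8\pi^2hcC$ and $U$ is diagonal. The sum runs over all levels and channels. It arises from the rotation of each eigenbasis with $\phi$, and it creates and annihilates pairs. The operators $\mathcal A$ and $\partial_\phi\mathcal A$ are bounded uniformly in $\phi$, so $H$ is self-adjoint by the Kato-Rellich theorem. Up to orientation, the electric field is $E=eP/2\pi C\ell$. We write $\Psi(E)$ for the state in the $E$ representation.

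\medskip
\noindent{\bf Result 5} (the boundary condition). \emph{Let $\lambda=0$. For each full block there is a normalized solution $\Psi_t$ of the Schr\"odinger equation, initially concentrated at $\Phi=N\Phi_0$, such that as $\kappa\to0$}
\begin{equation}
\left\|\Psi_t\!\left(E+\frac{2e}{C\ell}\right)-\Psi_t(E)\right\|=O\!\left(\kappa^{1/4}+\kappa^{3/4}|t|\right).
\label{r5}
\end{equation}

The norm is that of the Hilbert space. The oscillation period of the mode is of order $\kappa^{-1/2}$, so the periodicity in $E$ lasts for many oscillations. It cannot be exact, since a periodic function is not normalizable.

\emph{Proof.} Equation~(\ref{restoring}) gives $U''(N/2)\ge2g\,v(\frac12)>0$. Let $y=\phi-N/2$, and let $\chi$ be the ground state of $-\kappa\partial_y^2+\frac12U''(N/2)y^2$. Its width is of order $\kappa^{1/4}$. Take $\Psi_0$ to be $\chi$ times the full block, and let $\En_*$ be the oscillator energy plus $U(N/2)$. Because $U'''$ is bounded,
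\[
\|(H-\En_*)\Psi_0\|=O\!\left(\kappa\|\chi'\|+\kappa+\|y^3\chi\|\right)=O(\kappa^{3/4}).
\]
Hence $\|\Psi_t-e^{-i\En_*t}\Psi_0\|=O(\kappa^{3/4}|t|)$. The operator $e^{4\pi i\phi}$ shifts $P$ by $4\pi$, and so shifts $E$ by $2e/C\ell$. Since $N$ is an integer, $\|(e^{4\pi i\phi}-1)\Psi_0\|\le4\pi\|y\chi\|=O(\kappa^{1/4})$. $\square$

\medskip
{\bf \small Brief discussions}.---
Result 1 is sharp in three respects. Each can be read from Eq.~(\ref{clean}) at $\lambda=0$.

First, the exponent $2/3$ cannot be raised for $g=2$. Take two pairs at $k=\frac12$ and one at $k=\frac32$. For $y=\phi-\frac12\in[0,\frac12]$ we have $U'/2g=y-\frac12[1-v(y)]+O(\mu^2)$. This vanishes at $y\simeq(\mu^2/4)^{1/3}$.

Second, $g\le2$ is needed. For $g\ge3$ and $\mu\to0$, a single pair at $k=\frac12$ traps $\phi=1/g$.

Third, the ring must be small if the pairs are arbitrary. Poisson summation of Eq.~(\ref{W}) gives the known Bessel series
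\[
W'=4\mu\sum_{j\ge1}(-1)^{j+1}K_1(2\pi j\mu)\sin2\pi j\phi ,
\]
which is exponentially small at large $\mu$. In that limit $v(y)\simeq y/\mu$, so three pairs at $k=\frac12,\frac32,\frac72$ trap their mean, $\phi=11/6$.

The model has limits. We have kept one electromagnetic mode and $g$ channels. Annihilation into other modes and Coulomb correlations are omitted, and we have not computed the lifetime they would give the trapped flux. Result 1 does allow any self-consistent electrostatic potential, and it still applies after collisions have rearranged the occupations. Our theorems concern thin Dirac rings and do not cover the metals of Refs.~\cite{KP,Lancer}.

The parameters are also demanding. A bare loop has $L\sim\ell/\epsilon_0c^2$, so $\lambda\sim1/4\alpha$. Sharp quantization then needs many channels or an enhanced inductance, much as it does for metals~\cite{Lancer}. The value $\lambda=0$ describes the uniform mode of a spatial torus, where flux values that differ by $h/e$ are gauge equivalent. Any $\lambda>0$ makes them distinct. Results 1 and 4 need $\ell\ll h/mc$, which is $2.4$~pm for electrons. In a narrow-gap Dirac material this length is replaced by $hv_F$ divided by the half gap, where $v_F$ is the Fermi velocity. Results 2, 3 and 5 hold at every size, including the value $\mu=\frac12$ of Ref.~\cite{Tasgin}.

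{\bf \small Consequences}.---
Within the single-mode setting, the question of Ref.~\cite{Tasgin} has a positive answer. Pair creation alone, with no condensate, quantizes the trapped flux in units of exactly $h/2e$. The factor two does not come from a carrier of charge $2e$. A block of pairs carries no current when $\phi$ sits at its center $(k_1+k_2)/2$, and this center moves by one half when a level is added.

The single field $E_{\rm crt}$ of the original proposal is replaced by two unrelated quantities. The critical field (\ref{Ec}), about $6\times10^{18}$~V/m for electrons, decides whether a constant field produces the staircase. The period of the wavefunction is $2e/C\ell$, which depends on the geometry and not on the mass. Because Eq.~(\ref{exact}) holds for all values of $m$ and $\alpha$, the effect implies no relation among the fundamental constants. The near agreement in Eq.~(\ref{tasgin}) plays no part in it.

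\end{document}
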